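\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\tg}{\tilde g}
\addtocounter{section}{-1}
\begin{document}
\title{Recovering a curve from one restricted theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By Torelli's theorem a smooth projective curve $X$ can be read off from the theta divisor $\Theta$ of its Jacobian. Suppose that $X$ carries a fixed point free involution $\sigma$ with quotient $C$ of genus $g$. The polarized Prym variety $(P,\Xi)$ retains only the class of the restriction of $\Theta$ to $P$, and this is not always enough to find $(X,\sigma)$. Indeed, the Prym map has fibres of positive dimension for $g\le 5$, and the tetragonal construction shows that it is injective in no genus \cite{don}. Kanev \cite{kan} supplemented $(P,\Xi)$ with two orbits $O_1,O_2\subset|2\Xi|$ of the group of $2$-torsion points, and proved that these \emph{extended Prym data} determine $(X,\sigma)$ for all $g\ge2$. If $\eta$ defines the covering, the members of $O_1,O_2$ are translates of the two connected components $T_1,T_2$ of
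\[
\{L\in\Pic^{2g-2}(X)\mid \Nm(L)\simeq K_C\otimes\eta,\ h^0(L)>0\}.
\]
Each $T_i$ is the intersection of $\Theta$ with a translate of $P$. We call the proper intersection of $\Theta$ with a translate of any abelian subvariety a \emph{restricted theta divisor}.

We strengthen Kanev's theorem in two ways. First, one divisor is enough. For $g\ge4$ either of $T_1,T_2$, taken as an abstract variety, determines $(X,\sigma)$. The same holds for every involution, with or without fixed points, such that $\dim P\ge3$. Among the pairs outside two explicit families even the function field of the divisor suffices. The bound is optimal, since one divisor is not enough for $g=3$. This is Theorem~\ref{tinv}.

Secondly, once the abelian subvariety is slightly more than half of the Jacobian, one needs neither an involution nor a special translate. Let $\tg$ be the genus of $X$ and let $A\subset J(X)$ be any abelian subvariety with
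\[
\dim A\ \ge\ \tg/2+2 .
\]
We prove that the intersection of $\Theta$ with \emph{any} translate of $A$ determines $X$ and $A$, and that this bound is optimal for every $\tg\ge11$. For a general translate it suffices that $\dim A\ge4$ and that the Abel--Prym map is birational onto its image. This is Theorem~\ref{tsub}. By the two theorems, every covering of a curve of genus at least $6$, whatever its degree, ramification and monodromy, is determined by a single restricted theta divisor of its Prym variety.

Beilinson and Polishchuk \cite{bp} proved Torelli's theorem by singling out the Picard sheaf in the Picard group of the smooth locus of $\Theta$ and applying the Fourier--Mukai transform. We follow their strategy, and the case $A=J(X)$ is theirs. For unramified double coverings, Smith and Varley \cite{sv}, Naranjo \cite{nar}, and Lahoz and Naranjo \cite{ln} recovered the covering, under some hypotheses on $C$, from the varieties of divisors lying over $|K_C|$; the last two papers use the Fourier--Mukai transform. For involutions with at least six fixed points the polarized Prym variety already determines the covering, by Ikeda \cite{ike} and Naranjo and Ortega \cite{no}. Thus part (i) of Theorem~\ref{tinv} is new for $0$, $2$ and $4$ fixed points. The use of the Gauss map goes back to Andreotti \cite{and} and \cite{kan}, although we use its graph instead of its branch locus. From \cite{kan} we take the description of $T_1,T_2$ for bi-elliptic curves and for $g=3$.

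\begin{center}{\bf Contents}\end{center}
0.~Notation and preliminaries. 1.~Restricted theta divisors. 2.~The divisor variety and the Picard sheaf. 3.~Arbitrary abelian subvarieties. 4.~The semicanonical map and the graph of the Gauss map. 5.~The hyperelliptic case. 6.~The bi-elliptic case. 7.~The cases $p=2$ and $p=\lceil\tg/2\rceil+1$.

\section{Notation and preliminaries}\label{s0}

We work over $\bC$. Curves are smooth, projective and connected unless stated otherwise, and $\sim$ denotes linear equivalence. Throughout, $X$ is a curve of genus $\tg\ge2$, $n=\tg-1$, and $\Theta\subset\Pic^n(X)$ is the image of the Abel map $a:X^{(n)}\to\Pic^n(X)$.

The following facts are in \cite{acgh}. The scheme-theoretic fibres of $a$ are the complete linear systems. The smooth locus of $\Theta$ is $\{h^0=1\}$, and $a$ is an isomorphism over it. The image of $da$ at $D$ has annihilator $H^0(K_X(-D))$. The canonical class of $X^{(n)}$ is $a^*[\Theta]$. Near $L$ the divisor $\Theta$ is defined by the determinant of a matrix which vanishes at $L$ and has linear part $(s_it_j)$, where $s_i$ and $t_j$ are bases of $H^0(L)$ and $H^0(K_X\otimes L^{-1})$.

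We use Torelli's theorem in its precise form: an isomorphism of polarized Jacobians is, up to sign, induced by an isomorphism of the curves. Since $\operatorname{Aut}(X)$ acts faithfully on $J(X)$, an involution of $X$ is determined by its Prym variety, and also by the complementary abelian subvariety.

By the \emph{Lefschetz theorem} we mean the following. Let $Y$ be smooth and projective, and let $Z\subset Y$ be an intersection of $m$ ample divisors, of codimension $m$ and with arbitrary singularities. Then the inclusion induces isomorphisms on $H_i(\,\cdot\,,\bZ)$, $H^i(\,\cdot\,,\bZ)$ and $H^i(\,\cdot\,,\cO)$ for $i<\dim Z$, and a surjection on $H_{\dim Z}(\,\cdot\,,\bZ)$. The topological part holds because $Y\setminus Z$ is a union of $m$ smooth affine varieties (cf.\ \cite[Theorem 7.1.1]{laz}). The coherent part follows from the Koszul complex and Kodaira vanishing. By the exponential sequence, $\Pic^0Y\simeq\Pic^0Z$ if $\dim Z\ge2$, and $\Pic Y\simeq\Pic Z$ if $\dim Z\ge3$.

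A \emph{torsor} is a principal homogeneous space of an abelian variety. A \emph{general threefold} in a torsor of dimension $p\ge3$ is the intersection of $p-3$ general members of a very ample linear system.

\begin{lem}\label{lext}
Let $T$ be an ample effective divisor in a torsor $V$ of dimension $p\ge3$.

{\rm (i)} Every morphism from $T$ to a torsor extends uniquely to $V$. In particular, if $T'\subset V'$ is another such divisor, every isomorphism $T\to T'$ extends to an isomorphism $V\to V'$.

{\rm (ii)} Suppose that $T$ is normal and that $T\cap Y$ has only Du Val singularities for a general threefold $Y$. Then $V$ is the Albanese variety of any resolution of $T$. In particular every birational map between two such divisors is an isomorphism.
\end{lem}
{\bf Proof.} (i) Fix a point of $T$. Pointed morphisms from $T$ to an abelian variety $A'$ correspond to line bundles on $T\times\hat A'$ trivial along both axes, hence to pointed morphisms $\hat A'\to\Pic^0T$. The same holds for $V$, and $\Pic^0T=\Pic^0V$.

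(ii) Let $\tilde T\to T$ be a resolution. By Bertini's theorem the preimage $\tilde T_Y$ of $Y$ is a resolution of $T\cap Y$. Consider
\[
H_1(\tilde T_Y,\bZ)\longrightarrow H_1(\tilde T,\bZ)\longrightarrow H_1(V,\bZ).
\]
The first map is surjective by the Bertini theorem for fundamental groups \cite[Theorem 1.1]{fl}. The nontrivial fibres of $\tilde T_Y\to T\cap Y$ are trees of rational curves, so $H_1(\tilde T_Y,\bZ)=H_1(T\cap Y,\bZ)$, and the composition is bijective by the Lefschetz theorem. Hence the second map is bijective. Finally, a birational map induces an isomorphism of the Albanese varieties which respects the Albanese images. q.e.d.

\section{Restricted theta divisors}\label{s1}

Consider a triple $(X,A,V)$, where $A\subset J(X)$ is an abelian subvariety of dimension $p$ and $V\subset\Pic^n(X)$ is a coset of $A$. If $V\not\subset\Theta$, the scheme
\[
T=\Theta\cap V
\]
is an ample divisor of $V$, the \emph{restricted theta divisor} of the triple. The \emph{Abel--Prym map} $u:X\to\hat A$ is the composition of an Abel map with the dual $J(X)\to\hat A$ of the inclusion. We consider it up to sign and translation.

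The \emph{residuation} $L\mapsto K_X\otimes L^{-1}$ identifies $T$ with the restricted theta divisor of $(X,A,K_X-V)$. Objects attached to a second triple will be marked by a prime. We say that a map $T\to T'$ is \emph{induced} by an isomorphism $\psi:X'\to X$ if $\psi^*V=V'$ and the map is $L\mapsto\psi^*L$. In this case $\psi^*A=A'$.

Now let $\sigma\ne1$ be an involution of $X$ with $r$ fixed points. Let $\pi:X\to C$ be the quotient, $g$ the genus of $C$, and $P=(1-\sigma)J(X)$. Write $\pi_*\cO_X=\cO_C\oplus\delta^{-1}$ and $M=K_C\otimes\delta$. Then $\pi^*M\simeq K_X$, the sections of $M$ are the anti-invariant differentials of $X$, and
\begin{equation}\label{enum}
p=\dim P=h^0(M)=g-1+r/2,\qquad \deg M=n=2p-r/2 .
\end{equation}
The fibre $\Nm^{-1}(M)$ is one coset of $P$ if $r>0$. If $r=0$ it consists of two cosets, which are interchanged by adding $x-\sigma x$ for any $x\in X$ \cite{mum}. None of these cosets lies in $\Theta$, because $\dim|M|=p-1$. We call their restricted theta divisors the \emph{distinguished divisors} of $(X,\sigma)$. For $r=0$ they are, up to translation, the members of the orbits $O_1,O_2$, and they are reduced \cite[Proposition 2.1]{kan}.

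We call $(X,\sigma)$ \emph{exceptional} if it is of one of the following types.
\begin{itemize}
\item[(H)] $X$ is hyperelliptic and $g>0$.
\item[(B)] $r=0$, there is a double covering $f:C\to E$ of an elliptic curve, and $\delta=f^*\epsilon$ with $\epsilon$ of order $2$.
\end{itemize}

\begin{theo}\label{tinv}
Let $T$ and $T'$ be distinguished divisors of curves with involution $(X,\sigma)$ and $(X',\sigma')$.

{\rm (i)} If $\dim P\ge3$ and $T\simeq T'$ as abstract schemes, then $(X,\sigma)\simeq(X',\sigma')$.

{\rm (ii)} If $\dim P=\dim P'\ge3$ and neither pair is exceptional, then $T$ and $T'$ are irreducible, and every birational map between them is induced by an isomorphism $(X',\sigma')\to(X,\sigma)$.

{\rm (iii)} Statement {\rm (i)} fails for fixed point free involutions with $\dim P=2$, even if the isomorphism is required to extend to $V\to V'$.
\end{theo}

\begin{theo}\label{tsub}
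Let $A\subset J(X)$ be an abelian subvariety of dimension $p$.

{\rm (i)} Suppose $p\ge\tg/2+2$. Then for every coset $V$ of $A$ the scheme $T=\Theta\cap V$ is a normal irreducible divisor of $V$. Every isomorphism of $T$ with the restricted theta divisor of an arbitrary triple $(X',A',V')$ is, up to residuation, induced by an isomorphism $X'\to X$.

{\rm (ii)} Suppose only that $p\ge4$ and that $u$ is birational onto its image. Then the same conclusions hold for all $V$ outside a closed subset $\Delta$ of codimension at least $p-3$ in $\Pic^n(X)/A$.

{\rm (iii)} If both triples are as in {\rm (i)} or {\rm (ii)}, every birational map between $T$ and $T'$ is an isomorphism.

{\rm (iv)} For every $\tg\ge11$ there are two triples with $p=\lceil\tg/2\rceil+1$, whose curves have genus $\tg$ and are not isomorphic, and whose restricted theta divisors are normal and isomorphic.
\end{theo}

The Prym variety of an arbitrary covering $\pi:X\to C$ is the identity component of the kernel of the norm map.

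\begin{cor}\label{ccov}
Let $\pi:X\to C$ be a covering of a curve of genus $g\ge2$, with $\tg\ge2g+4$. Then the intersection of $\Theta$ with any coset of the Prym variety determines $\pi$ up to isomorphism, among all coverings of curves. The inequality holds if $\deg\pi\ge3$ and $g\ge6$, and also if $\deg\pi\ge7$.
\end{cor}
{\bf Proof.} By Theorem~\ref{tsub}(i) the divisor determines $X$ and the Prym variety, hence the subspace $\pi^*H^0(K_C)\subset H^0(K_X)$. The subfield $\bC(C)\subset\bC(X)$ is generated by the functions $\omega_1/\omega_2$ and $d(\omega_1/\omega_2)/\omega_2$ with $\omega_i$ in this subspace; the latter are needed only for hyperelliptic $C$. The last assertion follows from Hurwitz's formula. q.e.d.

\section{The divisor variety and the Picard sheaf}\label{s2}

Fix a triple $(X,A,V)$. Let $S=a^{-1}(V)$, a scheme-theoretic fibre of the map $X^{(n)}\to\Pic^n(X)/A$. Let $U\subset H^0(K_X)$ be the annihilator of the tangent space of $A$. The critical locus of this map is
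\[
\Sigma=\{D\in X^{(n)}\mid D\le\operatorname{div}(\omega)\text{ for some }0\ne\omega\in U\}.
\]
A divisor has only finitely many effective subdivisors, so
\begin{equation}\label{esigma}
\dim\Sigma\le\tg-p-1 .
\end{equation}

Let $\cL$ be a Poincar\'e bundle on $X\times V$, trivial on $x_0\times V$ for some $x_0$, and let $q:X\times V\to V$ be the projection. Choose a reduced divisor $D_0$ of degree $m\ge\tg$ on $X$. The cohomology of $\cL$ along $q$ is computed by the map of vector bundles of rank $m$
\[
\gamma:\cE_0=q_*\cL(D_0)\longrightarrow\cE_1=q_*(\cL(D_0)|_{D_0\times V}).
\]
The bundle $\bP$ of lines in $\cE_0$ is the preimage of $V+D_0$ in $X^{(n+m)}$. The map $D\mapsto D+D_0$ identifies $S$ with the intersection in $\bP$ of the $m$ ample divisors $x+X^{(n+m-1)}$, $x\in D_0$ \cite[Chapter VII, \S2]{acgh}. Let $\cO_S(1)$ be the restriction of $\cO_{\bP}(1)$. Its Chern class $\xi\in H^2(S,\bZ)$ is the restriction of the class of $x+X^{(n-1)}$, for any $x\in X$.

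Put $T^0=\{L\in V\mid h^0(L)=1\}$. This open subset of $T$ contains the smooth locus $T^{ns}$ whenever $T$ is a divisor, and $a:S\to T$ is an isomorphism over it.

\begin{lem}\label{lS}
Suppose $p\ge3$ and $\dim(S\cap\Sigma)\le p-3$. Then $V\not\subset\Theta$, the schemes $S$ and $T$ are normal irreducible local complete intersections, and $a:S\to T$ is birational. Moreover $H^2(S,\bZ)$ is torsion free and $\Pic^0S=\Pic^0V$. If $p\ge4$, then $\Pic S=\Pic V\oplus\bZ\,\cO_S(1)$.
\end{lem}
{\bf Proof.} The scheme $S$ is not empty since $\Theta$ is ample. Its components have dimension at least $p-1$, and outside $\Sigma$ it is smooth of dimension $p-1$. So $V\not\subset\Theta$, and $S$ is a local complete intersection which is regular in codimension one, hence normal. As $\dim\bP=p+m-1$, the Lefschetz theorem applies to $S\subset\bP$. It shows that $S$ is connected, hence irreducible, and it computes the Picard groups. It also gives $H_1(S,\bZ)=H_1(V,\bZ)$, so $H^2(S,\bZ)$ has no torsion.

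The map $a:S\to T$ is surjective, and its fibres over $T\setminus T^0$ have positive dimension. Therefore $\dim(T\setminus T^0)\le p-3$. Thus $a$ is birational, and the hypersurface $T$ is regular in codimension one. q.e.d.

\medskip
Assume now that $V\not\subset\Theta$. Then $\det\gamma$ is an equation of $T$. The \emph{Picard sheaf} of the triple is
\[
\cF=\operatorname{Coker}(\gamma^t)=R^1q_*(K_X\otimes\cL^{-1}).
\]
It is a maximal Cohen--Macaulay $\cO_T$-module with fibre $H^0(L)^*$ at $L$. On $T^0$ it is the line bundle $\cO_S(1)$. Residuation replaces $\cF$ by $\operatorname{Coker}\gamma$, which is $\cF^{-1}(T)$ on $T^0$. Let $t=[T]\in H^2(V,\bZ)$. By Grothendieck--Riemann--Roch, $\ch\cE_0=m-t$ and $\ch\cE_1=m$ \cite[Chapter VIII, \S2]{acgh}. Hence
\begin{equation}\label{ech}
\ch(\cF)=t\quad\text{in }H^*(V,\mathbf Q).
\end{equation}

\begin{lem}\label{lFM}
Let two triples be given, with an identification $V=V'$ under which $T=T'$. Suppose that $T$ is normal, that $u$ is birational onto its image, and that $\cF'\simeq\cF\otimes\alpha$ on $T^{ns}$ for some $\alpha\in\Pic^0V$. Then the identification is induced by an isomorphism $X'\to X$.
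\end{lem}
{\bf Proof.} Both sheaves are reflexive on $T$, so $\cF'\simeq\cF\otimes\alpha$ everywhere. Choose an origin in $V$, thus identifying $V$ with $A$ and $A'$, and let $\mathcal P$ be the Poincar\'e bundle on $\hat A\times A$. After normalizing $u$ suitably we have
\begin{equation}\label{epoin}
K_X\otimes\cL^{-1}\simeq N\otimes(u\times1)^*\mathcal P
\end{equation}
for a line bundle $N$ on $X$, and likewise for $X'$. So $\cF[-1]$ and $\cF'[-1]$ are the Fourier--Mukai transforms of $u_*N$ and $u'_*N'$. This transform is an equivalence of derived categories which turns translations into twists by $\Pic^0$ \cite[Theorem 2.2 and (3.1)]{muk}. Hence $u'_*N'\simeq w_*N$ for a translate $w$ of $u$.

This sheaf has rank one on the curve $w(X)$. So $u'$ and $w$ are both normalization maps of $w(X)$, and $u'=w\circ\psi$ for an isomorphism $\psi:X'\to X$. Pulling the sheaf back to $X'$ and dividing by torsion we get $N'\simeq\psi^*N$. Now (\ref{epoin}) shows that $\cL'$ and $(\psi\times1)^*\cL$ agree on $X'\times v$ for every $v\in V$. q.e.d.

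\section{Arbitrary abelian subvarieties}\label{s3}

\begin{prop}\label{pfact}
Suppose $p\ge4$ and $\dim(S\cap\Sigma)\le p-5$; for $p=4$ this means that $S\cap\Sigma$ is empty. Then $T$ satisfies the hypotheses of Lemma~\ref{lext}{\rm (ii)}. If a second triple is given with an identification $(V,T)=(V',T')$, then on $T^{ns}$ one has
\[
\cF'\simeq\cF\otimes\alpha\quad\text{or}\quad\cF'\simeq\cF^{-1}(T)\otimes\alpha
\]
for some $\alpha\in\Pic^0V$.
\end{prop}
{\bf Proof.} Lemma~\ref{lS} applies. A local complete intersection which is regular in codimension three is locally factorial \cite[XI, Corollaire 3.14]{sga}. So the line bundle $\cF'|_{T^{ns}}$ extends to $S$, and by Lemma~\ref{lS}
\begin{equation}\label{ek}
\cF'\simeq\cF^{\otimes k}\otimes N\quad\text{on }T^{ns},\qquad k\in\bZ,\quad N\in\Pic V .
\end{equation}

Let $Y\subset V$ be a general threefold. It misses $a(S\cap\Sigma)$. Hence $S_Y=a^{-1}(Y)$ is a smooth irreducible surface, which maps birationally onto the normal surface $T_Y=T\cap Y$. The nontrivial fibres are projective spaces, hence lines $\ell$. By adjunction the canonical class of $S_Y$ comes from $V$, so $\ell^2=-2$. Thus $T_Y$ has only nodes, which proves the first assertion.

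{\bf Case 1.} {\it There is no such line.}\\
Then $T_Y$ is smooth and lies in $T^{ns}$. Let $i:T_Y\to Y$ be the inclusion and put $v=c_1(\cF|_{T_Y})-t/2$. The resolution of $\cF$ by $\gamma^t$ stays exact on $Y$. So (\ref{ech}) and Grothendieck--Riemann--Roch give
\[
t|_Y=i_*\Bigl(e^{v+t/2}\,\frac{1-e^{-t}}{t}\Bigr)=i_*\Bigl(1+v+\frac{v^2}{2}+\frac{t^2}{24}\Bigr).
\]
Therefore $i_*v=0$, and $v^2=-t^2/12\ne0$ on $T_Y$. The class $v'$ defined by $\cF'$ satisfies the same two equations. By (\ref{ek}),
\[
v'=kv+\beta|_{T_Y},\qquad\beta=c_1(N)+\frac{k-1}{2}\,t\in H^2(V,\mathbf Q).
\]
Applying $i_*$ we get $t\beta=0$ on $Y$. The hard Lefschetz theorem gives $\beta|_Y=0$, and then $\beta=0$ by the Lefschetz theorem. Now $v'^2=v^2\ne0$ forces $k=\pm1$. If $k=1$ then $c_1(N)=0$, and if $k=-1$ then $c_1(N)=t$. These are the two stated possibilities.

{\bf Case 2.} {\it There is such a line $\ell$.}\\
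Then $T\setminus T^0$ has dimension $p-3$. Let $Q$ be the reduced divisorial part of its preimage in $S$. It is a Cartier divisor, and by Bertini's theorem it cuts on $S_Y$ the reduced sum of the contracted lines. These lines are disjoint, so $Q\cdot\ell=-2$. Hence $\cO_S(Q)\otimes\cO_S(2)$ comes from $V$, and so does $\cF^{\otimes2}|_{T^{ns}}$. We may therefore take $k=0$ or $k=1$ in (\ref{ek}). By reflexivity $\cF'\simeq N|_T$ or $\cF'\simeq\cF\otimes N$ on all of $T$.

Put $c=c_1(N)$. In the first case (\ref{ech}) reads $e^c(1-e^{-t})=t$. The terms of degree two give $c=t/2$, and those of degree three then give $t^3=0$, which is false. In the second case $te^c=t$, so $c=0$. q.e.d.

\medskip
\noindent{\bf Proof of Theorem~\ref{tsub}(i)--(iii).} Let $p\ge4$ and let $\Delta\subset\Pic^n(X)/A$ be the closed set of cosets with $\dim(S\cap\Sigma)\ge p-4$. By (\ref{esigma}),
\[
\dim\Delta\le(\tg-p-1)-(p-4)=\dim\bigl(\Pic^n(X)/A\bigr)-(p-3).
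\]
Let $V\notin\Delta$. Then $T$ is normal and irreducible by Lemma~\ref{lS}. An isomorphism $T\to T'$ extends to $V\to V'$ by Lemma~\ref{lext}(i). By Proposition~\ref{pfact}, after a residuation if necessary, Lemma~\ref{lFM} applies. This proves (ii).

If $p\ge\tg/2+2$, then $p\ge4$ and the bound for $\dim\Delta$ is negative, so $\Delta$ is empty. The curve $u(X)$ generates $\hat A$, so its geometric genus is at least $p>(\tg+1)/2$. By Hurwitz's formula $u$ is birational onto its image. This proves (i). Part (iii) follows from Proposition~\ref{pfact} and Lemma~\ref{lext}(ii). q.e.d.

\section{The semicanonical map and the graph of the Gauss map}\label{s4}

Let $T\subset V$ be a distinguished divisor of $(X,\sigma)$. Proposition~\ref{pfact} need not apply to it, and we identify the Picard sheaf by another method.

The norm map $\Pic^n(X)/P\to\Pic^n(C)$ is \'etale. So $S$ is open and closed in the scheme-theoretic preimage of $|M|$ under $X^{(n)}\to C^{(n)}$, and we have a finite map
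\[
\nu:S\longrightarrow|M|,\qquad\nu(D)=\pi_*D .
\]
For general $x\in X$ the hyperplane of divisors containing $\pi(x)$ pulls back to the restriction of $(x+X^{(n-1)})+(\sigma x+X^{(n-1)})$. Hence
\begin{equation}\label{e2xi}
c_1(\nu^*\cO(1))=2\xi .
\end{equation}
If $L=\cO(D)\in T^0$, the tangent hyperplane of $\Theta$ at $L$ is given by the differential with divisor $D+\sigma D=\pi^*\nu(D)$. This differential is anti-invariant, so it does not vanish on the tangent space of $P$. As in \cite{kan}, we conclude that $T^{ns}=T^0$, and that $\nu\circ a^{-1}$ is the Gauss map of $T\subset V$ under the identification $H^0(\Omega^1_V)=H^0(M)$.

In the rest of this section $p\ge3$ and $(X,\sigma)$ is not exceptional. For $r=0$ the next lemma is contained in \cite[Lemmas 3.1 and 3.2]{kan}.

\begin{lem}\label{lbir}
The map $u$ is birational onto its image. If $r\le4$, then $|M|$ has no base points and the semicanonical map $\varphi:C\to|M|^*$ is birational onto its image.
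\end{lem}
{\bf Proof.} If $g=0$, then $u$ is the Abel map. Let $g>0$, so that $X$ is not hyperelliptic. The kernel of $J(X)\to\hat P$ is $\pi^*J(C)$. So $u(x)=u(y)$ implies $x+\sigma y\sim y+\sigma x$, and hence $x=y$ or $x=\sigma x$.

Let $r\le4$. Then $g\ge2$ by (\ref{enum}). A base point $y$ of $|M|$ would give $h^0(\delta^{-1}(y))=1$, hence $h^0(X,\pi^*y)=2$, which is impossible.

Suppose that $\varphi$ factors through a covering $f:C\to E$ of degree $e\ge2$. Then $M=f^*N$ with $h^0(N)=p$ and $\deg N=n/e\le p$. By Clifford's theorem $N$ is nonspecial, so $g(E)=\deg N-p+1\le1$.

If $g(E)=1$, then $e=2$ and $r=0$. Both $M$ and $K_C$ come from $E$, and $f^*$ is injective, so the pair is of type (B). If $E=\bP^1$, put $H=f^*\cO(1)$. Then $h^0(M\otimes H^{-1})\ge p-1$, and Riemann--Roch gives $h^0(H\otimes\delta^{-1})\ge e-1$. Thus $\pi^*H$ has at least $e+1$ independent sections and degree $2e<2n$. By Clifford's theorem $X$ is hyperelliptic. Both conclusions are excluded. q.e.d.

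\begin{lem}\label{lnormal}
One has $\dim(S\cap\Sigma)\le p-3$.
\end{lem}
{\bf Proof.} For $r\ge6$ this follows from (\ref{enum}) and (\ref{esigma}). Let $r\le4$ and let $B\subset C$ be the branch locus of $\pi$.

{\bf Claim.} {\it If $D\in S\cap\Sigma$, then $\nu(D)$ contains a nonzero divisor $H$ which moves in a pencil without base points and has even multiplicity at every point outside $B$.}

Indeed, there is a nonzero invariant differential $\omega^+$ which vanishes on $D$, hence on $\max(D,\sigma D)$. Let $\omega^-$ be the anti-invariant differential with divisor $D+\sigma D$. The function $\omega^-/\omega^+$ is anti-invariant, and its divisor of zeros $Z$ is at most $\min(D,\sigma D)$. Its square is a nonconstant function on $C$. The divisor of zeros $H$ of this square satisfies $\pi^*H=2Z\le\pi^*\nu(D)$. This proves the claim.

Suppose the lemma is false. As $\nu$ is finite, there is an irreducible hypersurface $\mathcal H\subset|M|$ each of whose members contains such an $H$. Let $\Gamma=\varphi(C)$. Every hyperplane in $\mathcal H$ is tangent to $\Gamma$ or meets the finite set $\varphi(B)\cup\operatorname{Sing}\Gamma$. So $\mathcal H$ is either the dual variety of $\Gamma$ or the set of hyperplanes through a point.

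In the first case, by biduality, a general member of $\mathcal H$ is disjoint from $B$ and has a single multiple point, which is a double point at a general $y\in C$. Then $H=2y$. This divisor does not move, since $g\ge2$.

In the second case, by Bertini's theorem, a general member is the fixed part of $\mathcal H$ plus a reduced divisor disjoint from it and from $B$. So $H$ lies in the fixed part, and $h^0(M(-H))\ge p-1$. Then $\varphi$ maps a general member of $|H|$ to a point. Since $\deg H\ge2$, this contradicts Lemma~\ref{lbir}. q.e.d.

\begin{lem}\label{lduval}
The divisor $T$ satisfies the hypotheses of Lemma~\ref{lext}{\rm (ii)}.
\end{lem}
{\bf Proof.} By Lemmas~\ref{lS} and \ref{lnormal}, $S$ and $T$ are normal and irreducible. Let $L$ be a general point of a component $W$ of $\operatorname{Sing}T=T\setminus T^0$ of dimension $p-3$. Since $\dim a^{-1}(W)\le p-2$, we have $h^0(L)=2$.

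As $K_X\otimes L^{-1}\simeq\sigma^*L$, the quadratic term of the equation of $\Theta$ at $L$ is $\det(s_i\,\sigma^*s_j)$, where $s_1,s_2$ is a basis of $H^0(L)$. For every $s\ne0$ the differential $s\,\sigma^*s$ is nonzero and anti-invariant. It follows that $\sigma$ sends the differential $s_1\sigma^*s_2$ to $-s_2\sigma^*s_1$. So on the tangent space of $P$ the matrix is symmetric, and it defines a linear system of quadratic forms on $H^0(L)$ without a common nontrivial zero. Such a system contains a pencil $\langle z_1^2,z_2^2\rangle$, where $z_1,z_2$ are suitable coordinates. Hence the determinant is a quadratic form of rank at least two.

The kernel of this form contains the tangent space of $W$, and a general threefold $Y$ meets $W$ transversally at general points. So the singularities of $T\cap Y$ are isolated, with Hessian of rank at least two. They are therefore of type $A_k$. q.e.d.

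\medskip
\noindent{\bf Reconstruction of $(X,\sigma)$ for pairs which are not exceptional.}\\
We prove Theorem~\ref{tinv}(ii). By Lemmas~\ref{lduval} and \ref{lext}, a birational map between $T$ and $T'$ gives an identification $(V,T)=(V',T')$.

The map $(a,\nu):S\to T\times|M|$ is finite and birational onto the closure of the graph of the Gauss map. Since $S$ is normal, it is the normalization of this closure. So we may identify $S=S'$, $a=a'$ and $\nu=\nu'$. By (\ref{e2xi}) we have $2\xi=2\xi'$. Lemma~\ref{lS} gives first $\xi=\xi'$, and then $\cO_{S'}(1)\simeq\cO_S(1)\otimes\alpha$ with $\alpha\in\Pic^0V$. Thus $\cF'\simeq\cF\otimes\alpha$ on $T^{ns}$.

By Lemmas~\ref{lbir} and \ref{lFM} the identification is induced by an isomorphism $\psi:X'\to X$. It commutes with the involutions because $\psi^*P=P'$. q.e.d.

\section{The hyperelliptic case}\label{s5}

Let $(X,\sigma)$ be of type (H), with $p\ge2$. Let $\iota$ be the hyperelliptic involution and let $\pi_2:X\to C_2$ be the quotient by $\sigma\iota$. Since $\iota$ acts as $-1$ on $J(X)$, we have $P=\pi_2^*J(C_2)$ and $g(C_2)=p$.

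The curve $X/\langle\sigma,\iota\rangle$ is a projective line, and $f_2:C_2\to\bP^1$ is a double covering. The double covering $X/\iota\to\bP^1$ has two branch points, which we take to be $s=0$ and $s=\infty$. Then $\bC(X)=\bC(C_2)(\sqrt s)$, and $\sigma$ acts by the hyperelliptic involution $y\mapsto\bar y$ on $C_2$ and by $\sqrt s\mapsto-\sqrt s$. So $(X,\sigma)$ is determined by $C_2$ and the pair of points $\{0,\infty\}$.

Let $k$ be the number of points of $\{0,\infty\}$ over which $f_2$ is unramified. Then $\pi_2$ has $2k$ ramification points, so $n=2p-2+k$ and $r=4-2k$. Let $\Theta_2\subset\Pic^{p-1}(C_2)$ be the theta divisor. For $r=0$ the following lemma is a form of \cite[Corollary 4.1]{kan}.

\begin{lem}\label{lhyp}
Let $T\subset V$ be a distinguished divisor. There are an \'etale map $\rho:\Pic^{p-1}(C_2)\to V$ with linear part $\pi_2^*$, and points $y_0,y_\infty\in C_2$ over $0,\infty$, such that
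\[
\rho^*T=\Theta_2+(\Theta_2+y_\infty-y_0).
\]
In particular $T$ is reduced and not normal, and each of its irreducible components has normalization $\Theta_2$.
\end{lem}
{\bf Proof.} Over each of the $k$ points above lie two points $z,\sigma z$ of $X$. Let $Z$ be the sum of one point from each such pair, and put $\rho(F)=\pi_2^*F\otimes\cO(Z)$.

For an effective $F$ the divisor $D=\pi_2^*F+Z$ is invariant under $\sigma\iota$. So $\pi^*\pi_*D=D+\iota D$ is canonical. If $r>0$, then $\pi^*$ is injective and $\pi_*D\in|M|$. If $r=0$, then $\pi_*D$ lies in $|M|$ or in $|K_C|$. It consists of $g-2$ fibres of $C\to\bP^1$ and two points from different fibres, so it is not canonical. In this case, replacing one point $z$ of $Z$ by $\sigma z$ changes the coset. Thus for a suitable $Z$ the image of $\rho$ is $V$.

The sheaf $\pi_{2*}\cO(Z)$ splits into its invariant part $\cO_{C_2}$ and its anti-invariant part, whose sections have the form $h\sqrt s$ with $h\in\bC(C_2)$. Comparing orders, we see that $h$ may have a simple pole at one point $y_0$ over $0$, must vanish at one point $y_\infty$ over $\infty$, and is otherwise regular. (If $f_2$ is unramified over $0$, then $y_0$ lies under $Z$. If it is unramified over $\infty$, then $y_\infty$ is the point not under $Z$.) Hence
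\[
\pi_{2*}\rho(F)=F\oplus F(y_0-y_\infty).
\]
This holds in families, and taking determinants of cohomology we get the formula.

The two summands of $\rho^*T$ are distinct and ample, so they meet, and $T$ is reduced and not normal. The variety $\Theta_2$ is normal and is preserved by no nonzero translation. So $\rho$ maps each summand finitely and birationally onto its image. q.e.d.

\medskip
\noindent{\bf Reconstruction of $(X,\sigma)$ in the hyperelliptic case, $p\ge3$.}\\
Suppose that both pairs are of type (H) and $T\simeq T'$. By Lemma~\ref{lext}(i), the induced isomorphism between the normalizations of two corresponding components extends to an isomorphism $\Pic^{p-1}(C_2)\to\Pic^{p-1}(C_2')$. By the uniqueness in that lemma it is compatible with $\rho$, $\rho'$ and $V\simeq V'$. Hence it carries $\rho^*T$ to $\rho'^*T'$. By Torelli's theorem we may identify $C_2=C_2'$ so that
\[
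y_0-y_\infty\sim\pm(y_0'-y_\infty').
\]
On a hyperelliptic curve the only representations of the nonzero class $y_0-y_\infty$ as a difference of two points are $y_0-y_\infty$ and $\bar y_\infty-\bar y_0$. So the two pairs of points of $\bP^1$ coincide, and $(X,\sigma)\simeq(X',\sigma')$.

\section{The bi-elliptic case}\label{s6}

Let $(X,\sigma)$ be of type (B), with $p\ge3$. We recall the description given in \cite[Section 5]{kan}. One has $X=C_1\times_EC_2$, with projections $\pi_1,\pi_2$. Here $f_1:C_1\to E$ is the \'etale double covering defined by $\epsilon$, and $f_2:C_2\to E$ is a double covering with $2p$ branch points, with $f_{2*}\cO=\cO\oplus\delta_2^{-1}$. The involution $\sigma$ is the product of the two covering involutions. So $(X,\sigma)$ is determined by the curve $C_2$ of genus $p+1$, its involution $\tau$ over $E$, and the point $f_2^*\epsilon\in J(C_2)$.

By \cite[Lemmas 5.1 and 5.2]{kan} the distinguished divisors are
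\begin{align*}
T_1&=\{\cO(\pi_1^*e+\pi_2^*F)\mid e\in C_1,\ F\in C_2^{(p-1)},\ f_1(e)+f_{2*}F\in|\delta_2|\},\\
T_2&=\{\cO(\pi_2^*F)\mid F\in C_2^{(p)},\ f_{2*}F\in|\delta_2|\}.
\end{align*}
Both are irreducible and reduced, and $T_1$ is regular in codimension one, hence normal. Let $V_1,V_2$ be the cosets which contain them.

\medskip
\noindent{\bf Reconstruction of $(X,\sigma)$ from $T_2$.}\\
The pair $(C_2,\tau)$ has $2p\ge6$ fixed points, so it is not exceptional. Its Prym variety has dimension $p$. Let $T^\sharp\subset V^\sharp=\Nm^{-1}(\delta_2)$ be its distinguished divisor, which is normal. The map $\pi_2^*:V^\sharp\to V_2$ is the quotient by the point $f_2^*\epsilon$ of order two, and it maps $T^\sharp$ onto $T_2$. For general $F\in T^\sharp$ we have
\[
1=h^0(\pi_2^*F)=h^0(F)+h^0(F\otimes f_2^*\epsilon).
\]
Hence $T^\sharp\to T_2$ is birational, and so it is the normalization. By Lemma~\ref{lext}(i) it is not an isomorphism. Thus $T_2$ is not normal.

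An isomorphism $T_2\simeq T_2'$ lifts to the normalizations. By Theorem~\ref{tinv}(ii) the lift is induced by an isomorphism $\psi:(C_2',\tau')\to(C_2,\tau)$. By Lemma~\ref{lext}(i), $\psi^*$ is compatible with the maps to $V_2\simeq V_2'$. So it sends $f_2^*\epsilon$ to $f_2'^*\epsilon'$, and $(X,\sigma)\simeq(X',\sigma')$.

\medskip
\noindent{\bf Reconstruction of $(X,\sigma)$ from $T_1$.}\\
Put
\[
\tilde J=\{(e,F)\in C_1\times\Pic^{p-1}(C_2)\mid f_1(e)+\Nm F\sim\delta_2\}.
\]
The projection $\lambda:\tilde J\to\Pic^{p-1}(C_2)$ is the connected \'etale double covering which corresponds to $f_2^*\epsilon$ under the principal polarization of $J(C_2)$. Let $S_1\to C_2^{(p-1)}$ be its pull-back. Since $p-1\ge2$, the Abel map of $C_2^{(p-1)}$ is an isomorphism on fundamental groups. So $S_1$ is smooth and connected, with Albanese variety $\tilde J$.

Define $\mu:\tilde J\to V_1$ by $\mu(e,F)=\pi_1^*e+\pi_2^*F$. An effective divisor $\pi_1^*e+\pi_2^*F$ determines $e$ and $F$, as one sees by subtracting its conjugate over $C_2$. Since $h^0=1$ at a general point of $T_1$, the map $S_1\to T_1$ is birational. In particular the resolutions of $T_1$ have irregularity $p+1$.

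Thus $T_1$ determines $\tilde J$, the map $\mu$, and the Albanese image $\lambda^{-1}(W)$, where $W=W_{p-1}(C_2)$. A translation preserving $W$ preserves the theta divisor $W+C_2$, so it is trivial. Hence the stabilizer of $\lambda^{-1}(W)$ is the covering group of $\lambda$. So we recover $\lambda$ and $W\subset\Pic^{p-1}(C_2)$.

The class of $W$ is $\theta^2/2$, and it determines the polarization $\theta$ (cf.\ \cite{mar}). Indeed, let a second polarization with the same square have eigenvalues $c_1,\dots,c_{p+1}>0$ with respect to $\theta$. Then $c_ic_j=1$ for all $i\ne j$, so all $c_i=1$. Torelli's theorem now gives $C_2$, and $\lambda$ gives $f_2^*\epsilon$.

Finally, $\mu$ is surjective, since its image contains an ample divisor. So the kernel of its linear part has dimension one, and its identity component is $\{(f_1^*c,-f_2^*c)\mid c\in J(E)\}$. The image of this curve in $J(C_2)$ is $f_2^*J(E)$, which determines $\tau$.

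\medskip
\noindent{\bf Proof of Theorem~\ref{tinv}(i).} There are four kinds of distinguished divisors:
\begin{enumerate}
\item those of pairs which are not exceptional, which are normal and have resolutions of irregularity $p$;
\item the divisors $T_1$ of type (B), which are normal and have resolutions of irregularity $p+1$;
\item the divisors $T_2$ of type (B), which are not normal and have normalization $T^\sharp$;
\item those of type (H), which are not normal and whose components have normalization $\Theta_2$.
\end{enumerate}
The varieties $T^\sharp$ and $\Theta_2$ are themselves distinguished divisors of pairs which are not exceptional, the second one of a hyperelliptic involution. The curves have genera $p+1$ and $p$, so $T^\sharp\not\simeq\Theta_2$ by Theorem~\ref{tinv}(ii). Therefore isomorphic distinguished divisors are of the same kind, and for each kind we have reconstructed the pair. q.e.d.

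\section{The cases $p=2$ and $p=\lceil\tg/2\rceil+1$}\label{s7}

\noindent{\bf Proof of Theorem~\ref{tinv}(iii).} Let $r=0$ and $g=3$. We use two results of \cite[Section 6]{kan}, valid for non-hyperelliptic $C$. If one of the distinguished divisors $T_1,T_2$ is singular, the other is isomorphic to $X$. If both are smooth, then $\sigma^*$ induces fixed point free involutions $\sigma_i$ on them, and the $(T_i,\sigma_i)$ with their Gauss maps are the result of the tetragonal construction applied to $X\to C\to|M|^*$.

Start with a pair of type (H) with $r=0$ and $p=2$. In Lemma~\ref{lhyp} the map $\rho$ is then an isomorphism. So each $T_i$ consists of two curves of genus two meeting transversally at the two points $y_\infty$ and $\bar y_0$. It is a singular stable curve of genus five. Now deform the pair slightly so that $C$ becomes non-hyperelliptic. Since $\overline{\mathcal M}_5$ is separated, neither $T_i$ is isomorphic to $X$. Hence both are smooth.

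The Gauss map of $T_2$ is given by the two $1$-forms of the ambient torsor, and these are anti-invariant under $\sigma_2$. So the tetragonal pencil of $T_2/\sigma_2$ is its semicanonical pencil. The tetragonal construction is symmetric in its three members \cite{don}. Therefore the two divisor varieties $S$ of $(T_2,\sigma_2)$ are $X$ and $T_1$, with their involutions. They contain no rational curves, so they are isomorphic to the distinguished divisors of $(T_2,\sigma_2)$.

Thus $T_1$ is a distinguished divisor of both $(X,\sigma)$ and $(T_2,\sigma_2)$, and $X\not\simeq T_2$. In both cases the map from $J(T_1)$ to the ambient surface has connected kernel, by the Lefschetz theorem. This kernel is therefore the three-dimensional $\sigma_1$-invariant abelian subvariety, so the two embeddings of $T_1$ agree. q.e.d.

\medskip
\noindent{\bf Proof of Theorem~\ref{tsub}(iv).} Write $\tg=3d+1+2b$ with $d\in\{2,3\}$ and $b\ge1$. Let $C_0$ be a curve of genus two with hyperelliptic involution $\iota$. Let $f_1:C_1\to C_0$ be a covering of degree $d$ with $2b$ general simple branch points, so that $C_1$ has genus $g_1=d+1+b$. Let $f_2:C_2\to C_0$ be a double covering whose ramification divisor $R$ has degree two, so that $C_2$ has genus four. Put $f_2'=\iota\circ f_2$, and suppose that $f_2$ and $f_2'$ have no branch point in common with $f_1$. Define
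\[
X=C_1\times_{f_1,f_2}C_2,\qquad X'=C_1\times_{f_1,f_2'}C_2,
\]
with projections $\pi_i$ and $\pi_i'$. Both are double coverings of $C_1$ with $2d$ branch points, hence curves of genus $\tg$.

We can arrange that $X\not\simeq X'$. Let $y$ be a branch point of $f_1$, and let one branch point of $f_2$ tend to $\iota y$, the other being fixed and general. In the limit $X$ stays smooth, while $X'$ becomes an irreducible curve with one node. So the two curves are not isomorphic near the limit.

{\bf Claim 1.} {\it The kernel of $\pi_1^*+\pi_2^*:J(C_1)\times J(C_2)\to J(X)$ consists of the pairs $(f_1^*N,f_2^*N^{-1})$ with $N\in J(C_0)$.}

The maps $\pi_i$ are ramified and of prime degree, so the $\pi_i^*$ are injective. Suppose $\pi_1^*L_1\simeq\pi_2^*L_2$. Then $L_2$ is invariant under the involution of $C_2$, which therefore lifts to an involution of $L_2$. After a change of sign, the pull-back of this lift to $X$ is the natural involution of $\pi_1^*L_1$. So the lift acts trivially on the fibres over $R$, and $L_2=f_2^*N$. Then $L_1=f_1^*N$, which proves the claim.

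The image $A$ of $\pi_1^*+\pi_2^*$ thus has dimension
\[
p=g_1+4-2=d+3+b=\lceil\tg/2\rceil+1,
\]
and the same holds for $A'\subset J(X')$. For $L_1\in\Pic^{g_1-1}(C_1)$ and $L_2\in\Pic^1(C_2)$ put
\[
L=\pi_1^*L_1\otimes\pi_2^*L_2,\qquad L'=\pi_1'^*L_1\otimes\pi_2'^*\bigl(L_2^{-1}(R)\bigr).
\]
These line bundles have degree $\tg-1$ and fill cosets $V$ and $V'$ of $A$ and $A'$. For $N\in J(C_0)$ we have $f_2'^*N\simeq f_2^*N^{-1}$. So Claim~1, applied to $X$ and $X'$, shows that $L\mapsto L'$ is a well defined isomorphism $V\to V'$. Since $2p\ge\tg+2$, Lemma~\ref{lS} and (\ref{esigma}) show that $T$ and $T'$ are normal divisors. It remains to compare them as sets.

{\bf Claim 2.} {\it $h^0(L)>0$ if and only if $h^0(L')>0$.}

Put $G_i=f_{i*}L_i$. By duality $f_{2*}(L_2^{-1}(R))\simeq G_2^*$. Hence
\[
H^0(L)=H^0(C_0,G_1\otimes G_2),\qquad H^0(L')=H^0(C_0,G_1\otimes\iota^*G_2^*).
\]
The bundle $G_2$ has rank two and degree zero. It is semistable, since a line subbundle of positive degree would give a nonzero map from a line bundle of degree at least two on $C_2$ to $L_2$. Write $G_2=G\otimes N$ with $\det G$ trivial and $\deg N=0$. Then $G^*\simeq G$ and $\iota^*N^{-1}\simeq N$.

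By Narasimhan and Ramanan \cite{nr}, on a curve of genus two the S-equivalence class of $G$ is determined by its theta divisor, a member of $|2\Theta_{C_0}|$ on $\Pic^1(C_0)$. All members of this system are invariant under $\iota^*$. So $\iota^*G$ is S-equivalent to $G$, and $\iota^*G_2^*$ is S-equivalent to $G_2$.

If $G_2$ is stable, the two bundles are isomorphic and the claim follows. Otherwise they have the same Jordan--H\"older factors $N_1,N_2$, of degree zero. Since $\chi(G_1\otimes N_i)=0$, each of the two spaces above is then nonzero exactly when $h^0(G_1\otimes N_1)+h^0(G_1\otimes N_2)>0$. This proves the claim, and so $T\simeq T'$. q.e.d.

\end{document}
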